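\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{On the principal value of the Le Jan--Sznitman cascade:\\ large data and Leray--Hopf solutions}
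\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The stochastic cascade of Le Jan and Sznitman is known to represent solutions of the Navier--Stokes equations for small data or short times. We remove both restrictions by reading the expectation as a principal value: one discards the trees in which some particle splits at an age of at most $\delta$, and lets $\delta\to0$. In every dimension $d\ge3$, for a class of data that includes arbitrarily large data in scale-critical Herz spaces, this limit exists pointwise and equals the Fourier transform of the solution on its whole maximal interval of existence. For the same class, the ordinary Picard iteration converges pointwise for all time if the velocity is small in $BMO^{-1}$. In dimension three, with an added Gaussian weight, the truncated expectations converge pointwise along subsequences to global Leray--Hopf solutions, for every datum of finite energy. Some truncation is necessary: for large multiples of any nonzero real divergence-free datum, the solution process loses its integrability at almost every frequency in arbitrarily short time.
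\end{abstract}

\noindent\textbf{AMS subject classification.} 35Q30, 35C15, 60J80, 76D03.

\section{Introduction}\label{sec:intro}

Le Jan and Sznitman \cite{LJS} showed that the Fourier transform of a small solution of the incompressible Navier--Stokes equations is the mean of a random vector attached to a branching cascade of frequencies. The cascade does not depend on the initial datum, and the random vector makes sense for data of any size. Its mean, however, need not exist. Our purpose is to show that the representation survives for large data and long times when the mean is taken as an improper integral, with a truncation that is the same for all data.

We study the problem
\begin{equation}\label{NS}\tag{NS}
\partial_tu-\Delta u+\mathbf P\dv(u\otimes u)=0\quad\text{in }\R^d\times(0,\infty),\qquad u(\cdot,0)=u_0,
\end{equation}
where $d\ge3$ and $\mathbf P$ is the Leray projection. Let $\F f(\xi)=c_0\int f(x)e^{-ix\cdot\xi}dx$ with $c_0=(2\pi)^{-d/2}$. In terms of $v=\F u$ and $v_0=\F u_0$, Duhamel's formula reads
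\begin{equation}\label{FNS}\tag{FNS}
v=Uv_0+B(v,v),
\end{equation}
where $Uv_0=e^{-t|\xi|^2}v_0$ and
\[
B(f,g)(\xi,t)=c_0\int_0^t|\xi|e^{-(t-s)|\xi|^2}\int_{\R^d}f(\eta,s)\odot_\xi g(\xi-\eta,s)\,d\eta\,ds .
\]
Here $a\odot_\xi b=-\frac i2\big((e_\xi\cdot b)\pi_\xi a+(e_\xi\cdot a)\pi_\xi b\big)$, with $e_\xi=\xi/|\xi|$ and $\pi_\xi a=a-(e_\xi\cdot a)e_\xi$. The Picard iteration for \eqref{FNS} is
\begin{equation}\label{picard}
v^{(0)}=0,\qquad v^{(n+1)}=Uv_0+B(v^{(n)},v^{(n)}).
\end{equation}

The representation of \cite{LJS}, extended by Bhattacharya et al.\ \cite{B+}, has the form $v=\E_\xi\Z$ for a solution process $\Z$ that we recall in Section~\ref{sec:setup}. Dascaliuc, Pham and Thomann \cite{DPT} freed the construction from thinning and from pointwise smallness. By \cite[Thm.~4.6, Cor.~4.7]{DPT}, if $|v_0|$ lies in a space adapted to the scalar equation of Montgomery-Smith \cite{MS}, then $\Z$ is integrable and \eqref{picard} converges pointwise, either globally for small $|v_0|$ or on a short time interval. An analytic version of the comparison behind this result is given by Lemari\'e-Rieusset \cite[Sec.~1]{LR19}. These arguments stop when the scalar majorant blows up, whether or not anything happens to the fluid at that time.

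There have been attempts to go further. Morandin \cite{Mor} resummed the expectation for an ordinary differential equation. Bl\"omker, Romito and Tribe \cite{BRT} proposed to treat it as a singular integral, that is, as a limit of expectations over increasing events. This is the closest precedent for our approach. Their events correspond to a semi-implicit scheme, whose convergence they proved for a quadratic ODE and for the Burgers equation. More recently, Dascaliuc, Pham, Thomann and Waymire \cite{DPTW} proved loss of integrability for the two-dimensional equations with fractional dissipation, and continued the representation past that time for vortex flows by a symmetry argument. They suggest that a principal value might be useful, and they single out the continuation for general data as an open problem.

Our first goal is to solve this problem for the standard dissipation in all dimensions $d\ge3$. Let $A_\delta$ be the event that every particle which splits before time $t$ has lived longer than $\delta$. Theorem~\ref{main} states that
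\begin{equation}\label{pv}
v(\xi,t)=\lim_{\delta\to0}\E_\xi\big[\Z(\xi,t)\1_{A_\delta}\big]\qquad\text{for a.e.\ $\xi$ and all }0<t<T^*,
\end{equation}
where $T^*\le\infty$ is the maximal time of existence, characterized by the blowup of $\|u(t)\|_\infty$. The only hypothesis, called (M) below, is that a scalar majorant is finite for \emph{some} positive time. It holds for every real datum covered by \cite[Thm.~4.6, Cor.~4.7]{DPT}, whatever the functional setting. Thus the short interval in those results is replaced by the whole lifespan. The truncated mean solves \eqref{FNS} with a delay $\delta$, which is the classical approximation of Tonelli \cite{Ton} for Volterra equations. To prove \eqref{pv} we majorize the error of this approximation, rather than the solution. We also need that a finite majorant is automatically regular at positive times (Proposition~\ref{smoothing}).

Our second goal concerns the iteration \eqref{picard} itself. Under (M), it converges pointwise for as long as it stays bounded in physical space (Theorem~\ref{thm:picard}). With the estimates of Koch and Tataru \cite{KT}, this gives global pointwise convergence when $u_0$ is small in $BMO^{-1}$. The smallness of $|v_0|$ required in \cite[Thm.~4.6(a)]{DPT} is not needed.

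Our third goal is to go past a possible singularity, and to dispense with (M). For $d=3$ and any datum of finite energy, we add a Gaussian weight in the frequencies of the tree. The resulting means converge along subsequences, at every frequency and every time, to Leray--Hopf solutions (Theorem~\ref{thm:leray}). Delays have been used before to construct weak solutions \cite{CKN,BGS}. There the delay acts on the advecting velocity only, which preserves the energy identity. The cascade forces us to delay both factors, and the identity then holds only up to an error that has to be controlled.

Finally, we show that these results cannot be obtained by improving the integrability estimates. For large multiples of \emph{any} nonzero real divergence-free datum, $\E_\xi|\Z|$ becomes infinite at almost every frequency in arbitrarily short time (Theorem~\ref{thm:nonint}). This happens even for some Schwartz data that are small in $L^d$ (Corollary~\ref{cor:example}).

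Section~\ref{sec:setup} recalls the cascade and defines the principal value. Section~\ref{sec:major} contains the smoothing property and the majorizing principle for errors. The four theorems are proved in Section~\ref{sec:appl}. The appendix shows how a bound in physical space gives an $L^1$ bound in frequency.

\section{Stochastic cascade setup and principal value solution}\label{sec:setup}

The dot product on $\C^d$ is bilinear, $\|\cdot\|_p$ is the norm of $L^p(\R^d)$, and $\ball_R$ is the open ball of radius $R$ about the origin. All functions are measurable. Nonnegative functions may take the value $\infty$, with $0\cdot\infty=0$. The letter $D$ denotes a subset of $\R^d\setminus\{0\}$ of full measure, which may be reduced countably many times during a proof. As in \cite{DPT}, $v$ is an \emph{admissible solution} on $(0,T)$ if, at every point of some set $D\times(0,T)$, the integral $B(v,v)$ converges absolutely and \eqref{FNS} holds.

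For $t_0,\delta\ge0$, let $B^\delta_{t_0}$ be defined like $B$ but with the time integral restricted to $t_0<s<t-\delta$. For $f,g\ge0$ put
\[
Q^\delta_{t_0}(f,g)(\xi,t)=\frac{c_0}2\int_{t_0<s<t-\delta}|\xi|e^{-(t-s)|\xi|^2}(f*g)(\xi,s)\,ds,
\]
where the convolution is in frequency. An index equal to zero is omitted. By the Cauchy--Schwarz inequality, $|a\odot_\xi b|\le\frac12|a||b|$ (see \cite[Lemma~2.1]{DPT}), so $|B^\delta_{t_0}(f,g)|\le Q^\delta_{t_0}(|f|,|g|)$. Since $|\xi|e^{-s|\xi|^2}\le s^{-1/2}$,
\begin{equation}\label{L1}
\|Q_{t_0}(f,g)(t)\|_1\le\int_{t_0}^t(t-s)^{-1/2}\|f(s)\|_1\|g(s)\|_1\,ds .
\end{equation}
On an interval $[t_0,T]$ we use the norms $N_\mu(f)=\sup_te^{-\mu(t-t_0)}\|f(t)\|_1$. For $\mu>0$, \eqref{L1} gives
\begin{equation}\label{Nmu}
N_\mu\big(Q_{t_0}(f,g)\big)\le\sqrt{\pi/\mu}\;N_0(f)\,N_\mu(g).
\end{equation}
We shall often use the following consequence of Tonelli's theorem:
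\begin{equation}\label{aefinite}
N_0(f),\,N_0(g)<\infty\quad\Longrightarrow\quad\int_{t_0}^T(|f|*|g|)(\xi,s)\,ds<\infty\ \text{ for a.e.\ }\xi .
\end{equation}

\subsection{Minimal cascade solutions}

Fix a function $h:\R^d\setminus\{0\}\to(0,\infty)$ with $h*h=|\xi|h$, such as a suitable multiple of $|\xi|^{1-d}$, and put $H(\eta|\xi)=h(\eta)h(\xi-\eta)/(|\xi|h(\xi))$. The cascade is a system of particles indexed by the vertices $\nu$ of the binary tree. The root $\varnothing$ has frequency $W_\varnothing=\xi$. A particle of frequency $W_\nu$ lives for an exponential time $T_\nu$ of rate $|W_\nu|^2$. It then splits into two particles of frequencies $W_{\nu1}$ and $W_{\nu2}=W_\nu-W_{\nu1}$, where $W_{\nu1}$ is drawn independently of $T_\nu$ with density $H(\cdot|W_\nu)$. Given their frequencies, the two children evolve independently. We write $\E_\xi$ for the expectation.

Let $\T_t$ be the set of particles born before time $t$, and let $\T_t^\circ\subset\T_t$ be the set of those that split before time $t$. The event that $\T_t$ is infinite is called \emph{explosion}; it does occur for the scale-invariant kernel when $d=3$ \cite{DPTW2}. Following \cite{DPT}, set $\X(\xi,t)=0$ on this event, and otherwise
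\[
\X(\xi,t)=\begin{cases}c_0v_0(\xi)/h(\xi)&\text{if }T_\varnothing\ge t,\\
\X^{(1)}(W_1,t-T_\varnothing)\odot_\xi\X^{(2)}(W_2,t-T_\varnothing)&\text{if }T_\varnothing<t,\end{cases}
\]
where the superscripts refer to the two subtrees. This recursion also holds on the explosion event, because one of the subtrees then explodes. We undo the normalization and call
\[
\Z(\xi,t)=c_0^{-1}h(\xi)\X(\xi,t)
\]
the \emph{solution process}. Conditioning on $(T_\varnothing,W_1)$ gives, for every seminorm $q$ on $\C^d$,
\begin{equation}\label{cond}
e^{t|\xi|^2}\E_\xi\, q(\Z(\xi,t))=q(v_0(\xi))+c_0\int_0^t|\xi|e^{s|\xi|^2}\int_{\R^d}\E\,q\big(\Z(\eta,s)\odot_\xi\Z'(\xi-\eta,s)\big)\,d\eta\,ds,
\end{equation}
where $\Z$ and $\Z'$ come from independent cascades.

For an equation $f=r+Q_{t_0}(V+f,f)$ with $r,V\ge0$, the iteration started at zero increases to the smallest nonnegative solution, which we call the \emph{minimal solution}. For $w_0\ge0$ we denote by $\M[w_0]$ the minimal solution of
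\begin{equation}\label{MSeq}
w=Uw_0+Q(w,w).
\end{equation}
Up to a constant factor, \eqref{MSeq} is the Fourier transform of the Montgomery-Smith equation. The function $e^{t|\xi|^2}\M[w_0]$ is nondecreasing in $t$. Hence, if $\M[w_0]$ is finite a.e.\ on $\R^d\times(0,\tau)$, it is finite on a set $D\times(0,\tau)$. The next proposition collects what we need from \cite[Thm.~2.4, Prop.~3.2]{DPT}.

\begin{prop}\label{known}
Let $w_0\ge|v_0|$, and suppose that $w=\M[w_0]$ is finite on $D\times(0,\tau)$. On this set, $\E_\xi|\Z|\le w$, the function $v=\E_\xi\Z$ is an admissible solution, $v^{(n)}\to v$, and
\begin{equation}\label{variation}
\sum_{n\ge0}|v^{(n+1)}-v^{(n)}|\le w .
\end{equation}
\end{prop}

\begin{proof}
Let $\Z_n$ be equal to $\Z$ if $\T_t$ has height less than $n$, and to zero otherwise. Conditioning as in \eqref{cond} shows inductively that $\E_\xi|\Z_n|\le w$ and $\E_\xi\Z_n=v^{(n)}$. Since $|\Z_n|\uparrow|\Z|=\sum_n|\Z_{n+1}-\Z_n|$, we obtain $\E_\xi|\Z|\le w$, the bound \eqref{variation}, and $v^{(n)}\to v$. As $Q(w,w)\le w$, dominated convergence in \eqref{picard} gives \eqref{FNS}.
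\end{proof}

\subsection{Removing short lifetimes -- principal value solutions}

For $\delta>0$ and $\eps\ge0$, define
\[
A_\delta=\{T_\nu>\delta\text{ for all }\nu\in\T_t^\circ\},\qquad
\Theta_{\delta,\eps}=\1_{A_\delta}\exp\Big(-\eps\sum_{\nu\in\T_t}|W_\nu|^2\Big).
\]
On $A_\delta$ the height of $\T_t$ is less than $t/\delta$. The weights $\Theta_{\delta,\eps}$ do not depend on $v_0$. As $\delta$ and $\eps$ decrease to zero, they increase almost surely to the indicator of non-explosion. A positive $\eps$ will be needed only for weak solutions.

\begin{defi}
Put $m_{\delta,\eps}=\E_\xi[\Theta_{\delta,\eps}|\Z|]$ and, where this is finite,
\[
v_{\delta,\eps}(\xi,t)=\E_\xi\big[\Theta_{\delta,\eps}\,\Z(\xi,t)\big].
\]
The limit of $v_{\delta,\eps}$ as $(\delta,\eps)\to(0,0)$, when it exists, is the \emph{principal value} of the cascade.
\end{defi}

Wherever $\Z$ is integrable, the principal value equals $\E_\xi\Z$ by dominated convergence. It therefore extends the minimal cascade solution of \cite{DPT}.

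\begin{prop}\label{delay}
For all $\xi\neq0$ and $t>0$,
\begin{equation}\label{mineq}
m_{\delta,\eps}\le e^{-\eps|\xi|^2}\big(U|v_0|+Q^\delta(m_{\delta,\eps},m_{\delta,\eps})\big).
\end{equation}
If $m_{\delta,\eps}$ is finite on $D\times(0,\infty)$, then on this set
\begin{equation}\label{delayeq}
v_{\delta,\eps}=e^{-\eps|\xi|^2}\big(Uv_0+B^\delta(v_{\delta,\eps},v_{\delta,\eps})\big),
\end{equation}
and the integral converges absolutely.
\end{prop}

\begin{proof}
If $T_\varnothing\ge t$, then $\Theta_{\delta,\eps}=e^{-\eps|\xi|^2}$. If $T_\varnothing<t$, then
\[
\Theta_{\delta,\eps}\X=e^{-\eps|\xi|^2}\1_{T_\varnothing>\delta}\;(\Theta_{\delta,\eps}\X)^{(1)}(W_1,t-T_\varnothing)\odot_\xi(\Theta_{\delta,\eps}\X)^{(2)}(W_2,t-T_\varnothing).
\]
Condition on $T_\varnothing=t-s$ and $W_1=\eta$. The two factors are then independent, and $T_\varnothing>\delta$ means $s<t-\delta$. Taking the expectation of the modulus gives \eqref{mineq}. When $m_{\delta,\eps}$ is finite, Fubini's theorem and the bilinearity of $\odot_\xi$ give \eqref{delayeq}.
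\end{proof}

Equation \eqref{delayeq} is explicit: its values up to time $n\delta$ determine those up to time $(n+1)\delta$. In other words, its Picard iteration terminates after finitely many steps on bounded time intervals.

\section{Smoothing and a relative majorizing principle}\label{sec:major}

The following hypothesis on the datum does not refer to any function space.

\begin{defi}\label{condM}
A function $v_0:\R^d\to\C^d$ satisfies \emph{condition} (M) if there exist an even function $w_0\ge|v_0|$ and numbers $\lambda>1$, $\tau\in(0,\infty]$ such that $\M[\lambda w_0]$ is finite a.e.\ on $\R^d\times(0,\tau)$. In this case we write $w=\M[w_0]$.
\end{defi}

\begin{rem}\label{rem:M}
If $u_0$ is real, then $|v_0|$ is even. The results \cite[Thm.~4.6, Cor.~4.7]{DPT} rest on the a.e.\ finiteness, under their hypotheses, of the minimal solution of $f=U|v_0|+2Q(f,f)$. That solution is $\frac12\M[2|v_0|]$. Hence every real datum covered by those results satisfies (M) with $w_0=|v_0|$ and $\lambda=2$.
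\end{rem}

The main examples come from the scale-critical Herz spaces $\dot K^{\alpha}_{p,q}$, where $\alpha=d-1-d/p$. The norm of $f$ in this space is the $\ell^q$ norm of the sequence $a_j=\||\xi|^\alpha f\|_{L^p(2^j\le|\xi|<2^{j+1})}$, $j\in\mathbb Z$. For instance, $p=q=2$ corresponds to $u_0\in\dot H^{d/2-1}$. The estimates below are standard (compare \cite[Sec.~8.7]{LR16} and \cite[Prop.~4.8]{DPT}), and we include them for completeness.

\begin{lem}\label{herz}
Every $v_0\in\dot K^\alpha_{p,q}$ satisfies {\rm(M)} if $1<p\le\infty$ and $1\le q<\infty$, or if $p=1$ and $1\le q\le2$. If $p>1$ and $q=\infty$, this holds for $v_0$ of small norm.
\end{lem}

\begin{proof}
Take $w_0(\xi)=|v_0(\xi)|+|v_0(-\xi)|$, and let $(a_j)$ be its sequence. It suffices to find a norm on $\R^d\times(0,\tau)$, with the monotone convergence property, in which $Q$ is bounded uniformly in $\tau$ and $Uw_0$ is small for small $\tau$. The iterates defining $\M[2w_0]$ are then bounded in this norm.

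Let $p>1$. By H\"older's inequality the spaces grow as $p$ decreases, so we may assume that $\beta=d(1-1/p)\in(0,1)$. Use the norm $\sup_{t<\tau}t^{(1-\beta)/2}\|f(t)\|_p$. The inequalities of H\"older and Young give
\[
\big\||\xi|e^{-s|\xi|^2}(f*g)\big\|_p\le\big\||\xi|e^{-s|\xi|^2}\big\|_{p'}\|f*g\|_{p/(2-p)}\le Cs^{-(1+\beta)/2}\|f\|_p\|g\|_p,
\]
and $\int_0^t(t-s)^{-(1+\beta)/2}s^{\beta-1}ds=Ct^{(\beta-1)/2}$. So $Q$ is bounded. Moreover,
\[
t^{(1-\beta)/2}\|Uw_0(t)\|_p\le C\sum_j(2^j\sqrt t)^{1-\beta}e^{-4^jt}a_j\le C\sup_ja_j,
\]
and the sum tends to zero as $t\to0$ when $q<\infty$.

For $p=1$ use $L^2((0,\tau);L^1)$. Here $Q$ is bounded by Minkowski's inequality, since the $L^2(0,\infty)$ norm of $s\mapsto|\xi|e^{-s|\xi|^2}$ is $2^{-1/2}$. Also $\int_0^\infty\|Uw_0\|_1^2dt\le C\sum_{j,l}2^{-|j-l|}a_ja_l<\infty$, so the norm of $Uw_0$ tends to zero with $\tau$.
\end{proof}

Although (M) asks only for finiteness almost everywhere, it forces regularity.

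\begin{prop}\label{smoothing}
Assume {\rm(M)}. For every $k\ge0$ and every $[a,b]\subset(0,\tau)$,
\[
\sup_{a\le t\le b}\int_{\R^d}(1+|\xi|)^kw(\xi,t)\,d\xi<\infty .
\]
\end{prop}

\begin{proof}
We may assume that $w_0$ is not zero a.e. The function $\bar w=\M[\lambda w_0]$ is even in $\xi$ and finite on a set $D\times(0,\tau)$.

\emph{Step 1: $\bar w$ has polynomial growth on average.} Choose an even, bounded, compactly supported $g$ with $0\le g\le w_0$ and $\|g\|_2>0$. The function $g*g$ is continuous and positive at the origin, and $\bar w\ge Q(Ug,Ug)$. So there are $r\in(0,1]$ and $c_1>0$ such that
\begin{equation}\label{floor}
\bar w(\xi,t)\ge c_1\qquad\text{for }r\le|\xi|\le8r,\ a\le t\le b .
\end{equation}
Fix $\xi_0\in D$ with $4r<|\xi_0|<5r$, and $R_0\ge8$ with $b'=b+2R_0^{-2}<\tau$. We claim that
\begin{equation}\label{growth}
m:=\int_{K}\bar w(\eta,t)\,d\eta\le C(1+|y|)^2\qquad\text{for }K=y+\ball_r,\ y\in\R^d,\ a\le t\le b .
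\end{equation}
By evenness, the integral over $-K$ is also $m$, and we may assume $y\cdot\xi_0\ge0$. Put $R=|y|+R_0$ and $\sigma=R^{-2}$. Equation \eqref{MSeq} and the monotonicity of $e^{t|\xi|^2}\bar w$ give, for $|\xi|\le R$ and $s>0$,
\begin{equation}\label{step}
\bar w(\xi,s+\sigma)\ge e^{-1}\bar w(\xi,s),\qquad
\bar w(\xi,s+\sigma)\ge\frac{c_0\sigma|\xi|}{2e^2}\int_{|\eta|,|\xi-\eta|\le R}\bar w(\eta,s)\bar w(\xi-\eta,s)\,d\eta .
\end{equation}
If $\theta\in\xi_0+K$ and $\eta\in K$, then $3r\le|\theta|\le R$ and $2r\le|\theta-\eta|\le7r$. By \eqref{floor} and \eqref{step}, $\bar w(\theta,t+\sigma)\ge c\sigma m$ on $\xi_0+K$. Apply \eqref{step} again, at $\xi_0$ and $s=t+\sigma$, keeping only $\eta\in-K$. This gives
\[
c'\sigma^2m^2\le\bar w(\xi_0,t+2\sigma)\le e^{b'|\xi_0|^2}\bar w(\xi_0,b')<\infty,
\]
with $c,c'>0$ independent of $y$ and $t$. Hence \eqref{growth} holds.

\emph{Step 2: $w$ is exponentially smaller than $\bar w$.} We combine the Gevrey estimate of \cite[Sec.~1]{LR19} with the interpolation used in \cite[Prop.~4.1(b)]{DPT}. Let $w_1=Uw_0$ and $w_n=\sum_{j=1}^{n-1}Q(w_j,w_{n-j})$ for $n\ge2$. The series $\sum_{n\ge1} w_n$ solves \eqref{MSeq}, and its partial sums are at most $w$ by induction. Thus $w=\sum_{n\ge1} w_n$, and likewise $\bar w=\sum_{n\ge1}\lambda^nw_n$. We claim that
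\begin{equation}\label{gevrey}
e^{\sqrt t|\xi|}w_n(\xi,t)\le \ell_nw_n(\xi,t/2),\qquad \ell_n=(2e)^n/(2\sqrt e).
\end{equation}
For $n=1$ this follows from $x-x^2/2\le1/2$. The same inequality, with $\sqrt t-\sqrt s\le\sqrt{t-s}$, gives
\[
e^{\sqrt t|\xi|-(t-s)|\xi|^2-\sqrt s|\eta|-\sqrt s|\xi-\eta|}\le\sqrt e\,e^{-(t-s)|\xi|^2/2}.
\]
Insert the induction hypothesis into $Q(w_j,w_{n-j})$ and substitute $s=2s'$. The resulting constant is $2\sqrt e\,\ell_j\ell_{n-j}=\ell_n$, which proves \eqref{gevrey}.

We now have $w_n(\xi,t)\le\lambda^{-n}\bar w(\xi,t)$ and $w_n(\xi,t)\le(2e)^n\lambda^{-n}e^{-\sqrt t|\xi|}\bar w(\xi,t/2)$. Choose $\kappa\in(0,1)$ with $(2e)^\kappa<\lambda$. Multiply the two bounds, raised to the powers $1-\kappa$ and $\kappa$, and sum over $n$:
\[
w(\xi,t)\le Ce^{-\kappa\sqrt t|\xi|}\big(\bar w(\xi,t)+\bar w(\xi,t/2)\big).
\]
To conclude, cover $\R^d$ by balls centered on a lattice and use \eqref{growth} on the interval $[a/2,b]$.
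\end{proof}

We can now say which solution is to be represented.

\begin{cor}\label{maximal}
Assume {\rm(M)}. The solution of Proposition~\ref{known} has a unique maximal extension to an admissible solution $v\in L^\infty_{\rm loc}((0,T^*);L^1)$, with $\tau\le T^*\le\infty$. If $T^*<\infty$, then $\|v(t)\|_1\to\infty$ as $t\uparrow T^*$.
\end{cor}

\begin{proof}
Fix $t_0\in(0,\tau)$. For $t\ge t_0$, \eqref{FNS} is equivalent to
\begin{equation}\label{restart}
v(t)=e^{-(t-t_0)|\xi|^2}v(t_0)+B_{t_0}(v,v)(t).
\end{equation}
By Proposition~\ref{smoothing}, $v(t_0)\in L^1$ and $v\in L^\infty_{\rm loc}((0,\tau);L^1)$. By \eqref{L1} and the contraction principle, \eqref{restart} has a solution bounded in $L^1$ on an interval whose length depends only on a bound for $\|v(t_0)\|_1$. By \eqref{Nmu}, such solutions are unique. This gives the maximal solution and the last assertion. By \eqref{aefinite}, the right side of \eqref{restart} converges absolutely on a set $D\times[t_0,T^*)$, and we take it as the pointwise representative of $v$.
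\end{proof}

The function $u=\F^{-1}v$ is a bounded mild solution of \eqref{NS} on each compact subinterval of $(0,T^*)$. We shall see that $T^*$ is also its maximal time of existence in that class.

The majorant $w$ may become infinite long before $T^*$. In its place we use an equation obtained by expanding \eqref{MSeq} around a given function $V$, which will be $|v|$. Its source term is small even though $V$ is not.

\begin{prop}[Relative majorizing principle]\label{relative}
Let $I=[t_0,T]$, and let $V\ge0$ satisfy $N_0(V)<\infty$. Let $r_\rho\ge0$, $\rho>0$, be nondecreasing in $\rho$, and suppose that $N_0(r_\rho)\to0$ and $r_\rho\to0$ on $D\times I$ as $\rho\to0$. Let $\Phi_\rho$ be the minimal solution of
\begin{equation}\label{Phi}
\Phi=r_\rho+Q_{t_0}(2V+\Phi,\Phi).
\end{equation}
\begin{enumerate}[\rm(a)]
\item If $\delta>0$ and $0\le f\le r_\rho+Q^\delta_{t_0}(2V+f,f)$ on $D\times I$, then $f\le\Phi_\rho$ on $D\times I$.
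\item As $\rho\to0$, $N_0(\Phi_\rho)\to0$, and $\Phi_\rho\to0$ on $D'\times I$ for some $D'\subset D$ of full measure.
\end{enumerate}
\end{prop}

\begin{proof}
If $f\le\Phi_\rho$ for $t<t_0+n\delta$, the hypothesis of (a) gives the same inequality for $t<t_0+(n+1)\delta$. The case $n=0$ is vacuous, so (a) follows.

For (b), choose $\mu$ with $\sqrt{\pi/\mu}\,(2N_0(V)+1)\le\frac12$, and then $\rho_0$ with $2e^{\mu(T-t_0)}N_\mu(r_{\rho_0})\le1$. Let $\rho\le\rho_0$. If $N_\mu(\Phi)\le2N_\mu(r_\rho)$, then $N_0(\Phi)\le1$, and by \eqref{Nmu} the right side of \eqref{Phi} again has $N_\mu$-norm at most $2N_\mu(r_\rho)$. Iteration from zero and monotone convergence give $N_\mu(\Phi_\rho)\le2N_\mu(r_\rho)\to0$.

Since $\Phi_\rho$ is monotone in $\rho$, it tends to zero a.e.\ on $\R^d\times I$. Let $D'$ be the set of $\xi\in D$ at which $\int_I\big((2V+\Phi_{\rho_0})*\Phi_{\rho_0}\big)(\xi,s)\,ds$ is finite. It has full measure by \eqref{aefinite}. For $\xi\in D'$ and every $t\in I$, dominated convergence in \eqref{Phi} gives $\Phi_\rho(\xi,t)\to0$.
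\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Representation up to the maximal time of existence}

\begin{thm}\label{main}
Let $d\ge3$, let $v_0$ satisfy {\rm(M)}, and let $v$ and $T^*$ be as in Corollary~\ref{maximal}. There is a set $D$ of full measure for which the following statements hold.
\begin{enumerate}[\rm(a)]
\item The random vector $\Theta_{\delta,\eps}\Z(\xi,t)$ is integrable for all $\delta>0$, $\eps\ge0$ and $(\xi,t)\in D\times(0,\infty)$.
\item At every point of $D\times(0,T^*)$,
\[
v(\xi,t)=\lim_{(\delta,\eps)\to(0,0)}\E_\xi\big[\Theta_{\delta,\eps}\Z(\xi,t)\big]=\lim_{\delta\to0}\E_\xi\big[\Z(\xi,t)\1_{A_\delta}\big].
\]
The convergence also holds in $L^1(\R^d)$, uniformly for $t$ in compact subsets of $(0,T^*)$.
\item If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|\F^{-1}v(t)\|_\infty=\infty$. Consequently, for $0<t_0<\tau$ and $t_0<T<\infty$,
\[
T<T^*\quad\Longleftrightarrow\quad\liminf_{\delta\to0}\ \sup_{t_0\le t\le T}\|\F^{-1}v_{\delta,0}(t)\|_\infty<\infty .
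\]
\end{enumerate}
In particular, this applies to all the data in Remark~\ref{rem:M} and Lemma~\ref{herz}.
\end{thm}

\begin{proof}
Fix $t_0\in(0,\tau)$. By Proposition~\ref{smoothing}, $w(t_0)\in L^1$.

(a) Let $m=m_{\delta,0}$. For $t\le t_0$ we have $m\le w$ by Proposition~\ref{known}. For $t\ge t_0$, split the integral in \eqref{mineq} at $t_0$ to obtain
\[
m(\xi,t)\le w(\xi,t_0)+Q^\delta_{t_0}(m,m)(\xi,t).
\]
By \eqref{L1} and induction on $n$, $\|m(t)\|_1$ is bounded on $[t_0,t_0+n\delta]$. By \eqref{aefinite}, the right side is then finite on a set $D\times[t_0,\infty)$. Since $m_{\delta,\eps}$ is nonincreasing in $\delta$ and $\eps$, it suffices to intersect these sets over $\delta=1,\frac12,\frac13,\dots$

(b) Let $0<\delta\le\rho$ and $0\le\eps\le\rho$, and put $f=|v_{\delta,\eps}-v|$. On $D\times(0,t_0]$, where $v=\E_\xi\Z$,
\begin{equation}\label{early}
f\le g_\rho:=\E_\xi\big[(1-\Theta_{\rho,\rho})|\Z|\big]\le w,\qquad g_\rho\downarrow0\ \text{ as }\rho\downarrow0 .
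\end{equation}
Now let $I=[t_0,T]$ with $T<T^*$. Put $k_\rho(\xi,s)=1-e^{-\rho|\xi|^2}\1_{s>\rho}$. This function is nonincreasing in $s$, and for $s>0$ it decreases to zero as $\rho\downarrow0$. Subtracting \eqref{FNS} from \eqref{delayeq} gives
\[
f\le(1-e^{-\rho|\xi|^2})U|v_0|+\frac{c_0}2\int_0^tk_\rho(\xi,t-s)|\xi|e^{-(t-s)|\xi|^2}(|v|*|v|)(\xi,s)\,ds+Q^\delta\big(|v_{\delta,\eps}|+|v|,f\big).
\]
Split both time integrals at $t_0$. For $s<t_0$, use $|v|,|v_{\delta,\eps}|\le w$, the bound \eqref{early}, and the fact that the kernels only increase when $t$ is replaced by $t_0$. For $s>t_0$, use $|v_{\delta,\eps}|\le|v|+f$. We find that on $D\times I$,
\begin{equation}\label{errineq}
f\le r'_\rho+r''_\rho+Q^\delta_{t_0}(2|v|+f,f),
\end{equation}
where
\begin{align*}
r'_\rho(\xi)&=(1-e^{-\rho|\xi|^2})\,Uw_0(\xi,t_0)+2Q(w,g_\rho)(\xi,t_0)\\
&\qquad+\frac{c_0}2\int_0^{t_0}k_\rho(\xi,t_0-s)|\xi|e^{-(t_0-s)|\xi|^2}(w*w)(\xi,s)\,ds,\\
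r''_\rho(\xi,t)&=\frac{c_0}2\int_{t_0}^tk_\rho(\xi,t-s)|\xi|e^{-(t-s)|\xi|^2}(|v|*|v|)(\xi,s)\,ds .
\end{align*}
Both functions are nondecreasing in $\rho$ and independent of $\delta$ and $\eps$.

By \eqref{MSeq}, $r'_\rho\le3w(t_0)$. Dominated convergence shows first that $r'_\rho\to0$ on $D$, and then that $\|r'_\rho\|_1\to0$. By \eqref{aefinite} and dominated convergence, $r''_\rho\to0$ on a set $D\times I$. Furthermore, $k_\rho(\xi,s)\le\1_{s\le\rho}+(\rho|\xi|^2)^{1/4}$, so that
\[
k_\rho(\xi,s)|\xi|e^{-s|\xi|^2}\le2\rho^{1/4}s^{-3/4},\qquad N_0(r''_\rho)\le C(\rho T)^{1/4}N_0(v)^2 .
\]
Thus Proposition~\ref{relative} applies with $V=|v|$ and $r_\rho=r'_\rho+r''_\rho$. By \eqref{errineq},
\[
\sup_{0<\delta\le\rho,\ 0\le\eps\le\rho}|v_{\delta,\eps}-v|\le\Phi_\rho\qquad\text{on }D\times I,
\]
and $\Phi_\rho\to0$ both in the norm $N_0$ and on a set $D'\times I$. Letting $t_0\downarrow0$ and $T\uparrow T^*$ along sequences proves (b).

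(c) Suppose that $T^*<\infty$ and $\|\F^{-1}v(t)\|_\infty\le A$ on $[t_0,T^*)$. Let $t_0<T<T^*$. By (b), $\|\F^{-1}v_{\delta,0}(t)\|_\infty\le A+1$ on $[t_0,T]$ for small $\delta$. By \eqref{delayeq}, the functions $f_n=v_{\delta,0}\1_{t<t_0+n\delta}$ satisfy, on this interval,
\[
f_0=0,\qquad|f_{n+1}|\le w(t_0)+|B^\delta_{t_0}(f_n,f_n)| .
\]
Proposition~\ref{smoothing} allows us to apply Lemma~A of the appendix with $\omega=w(t_0)$ and $L=T^*$. It gives $\|v_{\delta,0}(t)\|_1\le C$ on $[t_0,T]$, with $C$ independent of $\delta$ and $T$. By (b), $\|v(t)\|_1\le C$ on $[t_0,T^*)$, which contradicts Corollary~\ref{maximal}. This proves the first assertion. The equivalence follows from it and (b).
\end{proof}

\subsection{On the Picard iteration for large data}

Assume (M) and fix $t_0\in(0,\tau)$. For $t\ge t_0$, the iteration \eqref{picard} becomes
\begin{equation}\label{picard2}
v^{(n+1)}(t)=e^{-(t-t_0)|\xi|^2}v^{(n+1)}(t_0)+B_{t_0}(v^{(n)},v^{(n)})(t),\qquad|v^{(n+1)}(t_0)|\le w(t_0).
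\end{equation}
By induction, using \eqref{L1} and \eqref{aefinite}, each iterate belongs to $L^\infty_{\rm loc}((0,\infty);L^1)$, and all of them are defined on a common set $D\times(0,\infty)$.

\begin{thm}\label{thm:picard}
Let $d\ge3$ and let $v_0$ satisfy {\rm(M)}.
\begin{enumerate}[\rm(a)]
\item Let $t_0<T<\infty$, and suppose that $\sup_n\sup_{t_0\le t\le T}\|\F^{-1}v^{(n)}(t)\|_\infty<\infty$. Then $T<T^*$, and $v^{(n)}\to v$ at every point of a set $D\times(0,T]$.
\item There is $c_*=c_*(d)>0$ such that, if $v_0=\F u_0$ with $\dv u_0=0$ and $\|u_0\|_{BMO^{-1}}<c_*$, then $T^*=\infty$ and $v^{(n)}\to v$ at every point of a set $D\times(0,\infty)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Convergence on $(0,t_0]$ is part of Proposition~\ref{known}. On $[t_0,T]$, Lemma~A applied to \eqref{picard2} gives $M=\sup_nN_0(v^{(n)})<\infty$. Put $d_n=|v^{(n+1)}-v^{(n)}|$. For $n\ge1$,
\[
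d_n\le d_n(t_0)+Q_{t_0}\big(|v^{(n)}|+|v^{(n-1)}|,d_{n-1}\big).
\]
If $2M\sqrt{\pi/\mu}\le\frac12$, then \eqref{Nmu} yields $N_\mu(d_n)\le\|d_n(t_0)\|_1+\frac12N_\mu(d_{n-1})$. By \eqref{variation}, $\sum_n\|d_n(t_0)\|_1\le\|w(t_0)\|_1$. Hence $\sum_nN_\mu(d_n)<\infty$.

So $v^{(n)}$ converges, in the norm $N_0$ and almost everywhere, to a solution of \eqref{restart} on $[t_0,T]$. By Corollary~\ref{maximal}, $T<T^*$ and the limit is $v$. The function $G=\sum_nd_n$ dominates all the iterates, and $N_0(G)<\infty$. By \eqref{aefinite} and dominated convergence in \eqref{picard2}, the convergence holds on a set $D\times[t_0,T]$.

(b) Let
\[
\|u\|_{\mathcal K}=\sup_{t>0}t^{1/2}\|u(t)\|_\infty+\sup_{x,R}\Big(R^{-d}\int_0^{R^2}\!\!\int_{x+\ball_R}|u|^2\Big)^{1/2}.
\]
Koch and Tataru \cite{KT} proved that $\|e^{t\Delta}u_0\|_{\mathcal K}\le C\|u_0\|_{BMO^{-1}}$, and that $\int_0^te^{(t-s)\Delta}\mathbf P\dv(u\otimes u)\,ds$ has $\mathcal K$-norm at most $C\|u\|_{\mathcal K}^2$. For small $c_*$, the Picard iterates $u^{(n)}$ of \eqref{NS} are therefore bounded in $\mathcal K$. By (a), it remains to check that $u^{(n)}=\F^{-1}v^{(n)}$.

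Assume this for some $n$. The linear terms of the next iterates agree, because $Uv_0(t)\in L^1$. For $s_0>0$, the Duhamel integrals over $(s_0,t)$ agree by Fubini's theorem. Let $s_0\to0$. In physical space the integral over $(0,s_0)$ tends to zero at each $x$, because $u^{(n)}\in\mathcal K$ and the kernel of $e^{s\Delta}\mathbf P\dv$ is $O((\sqrt s+|x|)^{-d-1})$ \cite{KT}. In frequency it tends to zero a.e.\ and is dominated by $w(\min\{t,t_0\})$, so it tends to zero in $L^1$. This completes the induction.
\end{proof}

\begin{rem}
We do not know whether \eqref{picard} always converges on all of $(0,T^*)$. Theorem~\ref{main} avoids this question by truncating the cascade according to lifetimes instead of generations.
\end{rem}

\subsection{Initial data of finite energy}

In this subsection $d=3$, and (M) is not assumed. A \emph{Leray--Hopf solution} is a real, divergence-free, distributional solution $u$ of \eqref{NS} which is weakly continuous from $[0,\infty)$ to $L^2$, has $u(0)=u_0$, and satisfies
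\begin{equation}\label{energy}
\|u(t)\|_2^2+2\int_s^t\|\nabla u\|_2^2\le\|u(s)\|_2^2
\end{equation}
for $s=0$ and a.e.\ $s>0$, and all $t\ge s$.

\begin{thm}\label{thm:leray}
Let $u_0\in L^2(\R^3;\R^3)$ be divergence-free, and let $v_0$ be an everywhere finite representative of $\F u_0$. Then
\[
v_\eps(\xi,t):=\E_\xi\big[\Theta_{\eps^3,\eps}\Z(\xi,t)\big]
\]
is defined for all $\eps>0$, $\xi\ne0$ and $t>0$. Every sequence $\eps_j\to0$ has a subsequence along which
\[
v_\eps(\xi,t)\to v(\xi,t)\qquad\text{for all }\xi\ne0,\ t>0,
\]
where $v$ is an admissible solution on $(0,\infty)$ and $\F^{-1}v$ is a Leray--Hopf solution with datum $u_0$. On any interval $(0,T]$ on which the Leray--Hopf solution is unique, the whole family converges.
\end{thm}

\begin{proof}
Write $\delta=\eps^3$ and $m=m_{\delta,\eps}$. By \eqref{mineq} and the Cauchy--Schwarz inequality,
\[
m(\xi,t)\le e^{-\eps|\xi|^2}\Big(|v_0(\xi)|+|\xi|\int_0^{(t-\delta)_+}\|m(s)\|_2^2\,ds\Big).
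\]
Induction over intervals of length $\delta$ shows that $\|m(t)\|_2$ is locally bounded and that $m$ is finite everywhere. So $v_\eps$ is defined and satisfies \eqref{delayeq}.

Put $J=e^{\eps\Delta/2}$, $z=z_\eps=\F^{-1}(e^{\eps|\xi|^2/2}v_\eps)$ and $u_\eps=Jz=\F^{-1}v_\eps$. Then \eqref{delayeq} becomes
\begin{equation}\label{zeq}
z(t)=e^{t\Delta}Ju_0-\int_0^{(t-\delta)_+}e^{(t-s)\Delta}G(z(s))\,ds,\qquad G(z)=J\mathbf P\dv(Jz\otimes Jz).
\end{equation}
By the same induction, $z$ is real, divergence-free, and locally Lipschitz in time with values in every $H^k$. It satisfies
\begin{equation}\label{zpde}
\partial_tz-\Delta z+G(z)=f,\qquad f(t)=G(z(t))-\1_{t>\delta}\,e^{\delta\Delta}G(z(t-\delta)).
\end{equation}
Apart from $f$, this is a regularization of the kind introduced by Leray \cite{Leray}, and $\langle G(z),z\rangle=0$. Fix $T<\infty$ and let $\eps\le1$. The constants below depend only on $T$ and $M=\|u_0\|_2+1$.

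\emph{Step 1: energy.} Since
\[
|\F(G(y)-G(z))|\le|\xi|e^{-\eps|\xi|^2/2}(\|y\|_2+\|z\|_2)\|y-z\|_2,
\]
we have, whenever $\|y\|_2,\|z\|_2\le M$,
\begin{equation}\label{Gbounds}
\|G(y)-G(z)\|_2\le C\eps^{-5/4}\|y-z\|_2,\qquad\|\Delta e^{s\Delta}G(z)\|_2\le C(\eps+s)^{-9/4}.
\end{equation}
Let $t_1\le T$ be maximal such that $\|z\|_2\le M$ on $[0,t_1]$. On this interval, \eqref{zeq} and \eqref{Gbounds} give $\|\Delta z\|_2\le C\eps^{-5/4}$, and hence $\|\partial_tz\|_2\le C\eps^{-5/4}$. For $t\le\delta$ we have $\|f(t)\|_2\le C\eps^{-5/4}$. For $t>\delta$,
\[
\|f(t)\|_2\le\|G(z(t))-G(z(t-\delta))\|_2+\delta\|\Delta G(z(t-\delta))\|_2\le C\delta\eps^{-5/2}.
\]
As $\delta=\eps^3$, it follows that $\int_0^{t_1}\|f\|_2\le C\sqrt\eps$. Testing \eqref{zpde} with $z$ gives
\begin{equation}\label{approxenergy}
\|z(t)\|_2^2+2\int_s^t\|\nabla z\|_2^2\le\|z(s)\|_2^2+C\sqrt\eps,\qquad0\le s\le t\le t_1 .
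\end{equation}
For small $\eps$ this implies $\|z(t_1)\|_2<M$, so $t_1=T$. Thus $z_\eps$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$ on $(0,T)$, and therefore in $L^3_{t,x}$.

\emph{Step 2: no energy escapes to spatial infinity.} Let $0\le\phi\le1$ be smooth, equal to $0$ on $\ball_R$ and to $1$ outside $\ball_{2R}$, with $|\nabla\phi|\le C/R$. Write $G(z)=J\dv(u_\eps\otimes u_\eps)+\nabla Jp$, where $\|p\|_{3/2}\le C\|u_\eps\|_3^2$ by the Calder\'on--Zygmund inequality. Since $J(\phi z)=\phi u_\eps+[J,\phi]z$, integration by parts gives
\[
\langle G(z),\phi z\rangle=-\frac12\int|u_\eps|^2u_\eps\cdot\nabla\phi-\big\langle u_\eps\otimes u_\eps,\nabla[J,\phi]z\big\rangle-\int(Jp)\,z\cdot\nabla\phi .
\]
If $j$ is the kernel of $J$, then $[J,\phi]z(x)=\int j(x-y)(\phi(y)-\phi(x))z(y)\,dy$. Hence
\[
|\nabla[J,\phi]z|\le\|\nabla\phi\|_\infty\,(j+|x||\nabla j|)*|z|,
\]
and the $L^1$ norm of $j+|x||\nabla j|$ does not depend on $\eps$. Therefore $|\langle G(z),\phi z\rangle|\le CR^{-1}\|z\|_3^3$. Also $\langle\Delta z,\phi z\rangle\le CR^{-1}\|z\|_2\|\nabla z\|_2$. Testing \eqref{zpde} with $\phi z$ and using Step~1, we obtain
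\begin{equation}\label{tight}
\limsup_{\eps\to0}\ \sup_{t\le T}\int_{|x|>2R}|z_\eps(t)|^2\le\int_{|x|>R}|u_0|^2+\frac CR .
\end{equation}

\emph{Step 3: compactness.} We have $\|G(z)\|_{H^{-3}}\le C\|z\|_2^2$, so $\partial_tz_\eps$ is bounded in $L^1((0,T);H^{-3})$. A family that is bounded in $L^2_tH^1_x$ and has this property is relatively compact in $L^2(\ball_R\times(0,T))$ for each $R$, by the Aubin--Lions--Simon lemma \cite[Cor.~4]{Simon}. By \eqref{tight} and a diagonal argument, there is a subsequence along which $z_\eps\to u$ in $L^2(\R^3\times(0,T))$ for every $T$, and $z_\eps(s)\to u(s)$ in $L^2$ for a.e.\ $s$. Since $\|u_\eps-z_\eps\|_2\le C\sqrt\eps\|\nabla z_\eps\|_2$, also $u_\eps\to u$ in $L^2_{t,x}$. By the bound in $L^\infty_tL^2_x$, the convergence holds in $L^4_tL^2_x$. Hence
\[
\gamma_\eps:=\|u_\eps\otimes u_\eps-u\otimes u\|_{L^2((0,T);L^1)}\to0 .
\]

\emph{Step 4: pointwise convergence.} Define $v=Uv_0+B(\F u,\F u)$. The integral converges absolutely for all $\xi\neq0$ and $t>0$, because $u\in L^\infty_tL^2_x$. We use the elementary bounds
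\[
\int_0^\infty|\xi|^2e^{-2s|\xi|^2}ds=\frac12,\qquad\int_0^\delta|\xi|e^{-s|\xi|^2}ds\le\sqrt\delta,\qquad(1-e^{-\eps|\xi|^2})\int_0^\infty|\xi|e^{-s|\xi|^2}ds\le\sqrt\eps .
\]
Together with \eqref{delayeq} they give, for all $\xi\ne0$ and $t\le T$,
\[
|v_\eps(\xi,t)-v(\xi,t)|\le(1-e^{-\eps|\xi|^2})|v_0(\xi)|+C\big(\gamma_\eps+\sqrt\delta+\sqrt\eps\big)\longrightarrow0 .
\]
Thus $\F z_\eps(t)$ is bounded in $L^2$ and converges pointwise to $v(t)$, so $z_\eps(t)\rightharpoonup\F^{-1}v(t)$ for every $t$. In particular $u(t)=\F^{-1}v(t)$ for a.e.\ $t$, and we redefine $u$ by this formula for all $t$. Then $v$ is an admissible solution, so $u$ solves \eqref{NS} in distributions. It is weakly continuous with $u(0)=u_0$, since $v$ is bounded in $L^2$ and continuous in $t$ for each $\xi$. Lower semicontinuity in \eqref{approxenergy} gives \eqref{energy}.

Finally, $u$ determines $v=Uv_0+B(\F u,\F u)$ at every point. If $u$ is unique on $(0,T]$, all subsequential limits agree there, and the whole family converges.
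\end{proof}

\begin{rem}
The weights vanish on the explosion event, so finite trees suffice to build a global Leray--Hopf solution. By weak--strong uniqueness, no subsequence is needed while a strong solution exists. We do not claim that the cascade selects a single solution in general. Nonuniqueness of Leray--Hopf solutions has been announced, for example, in \cite{HQSZ}.
\end{rem}

\subsection{Loss of integrability of the solution process}

We now show that the principal value cannot be replaced by an expectation. The proof adapts the repeated squaring argument of \cite{MS}. The obstacle is that $a\odot_\xi b$ can vanish for nonzero $a$ and $b$. In the plane, the case treated in \cite{DPTW}, the direction of $\Z$ is fixed by its frequency. For $d\ge3$ it is random, and we need a lower bound that holds whatever its distribution.

\begin{thm}\label{thm:nonint}
Let $d\ge3$ and $t_1>0$. Suppose that $\xi\cdot v_0(\xi)=0$ for all $\xi$, that $|v_0|$ is even, and that $v_0$ is not zero a.e. For every sufficiently large $a$, the solution process with datum $av_0$ satisfies
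\[
\E_\xi|\Z(\xi,t)|=\infty\qquad\text{for a.e.\ }\xi\text{ and all }t\ge t_1 .
\]
\end{thm}

For a datum with $\xi\cdot v_0(\xi)=0$, put
\[
F(\eta,t)=\E_\eta|\Z(\eta,t)|,\qquad S(\eta,t;\xi)=\E_\eta|\xi\cdot\Z(\eta,t)| .
\]
By \eqref{cond}, both are nondecreasing in $t$ after multiplication by $e^{t|\eta|^2}$. Note also that $\eta\cdot\Z(\eta,t)=0$.

\begin{lem}\label{squaring}
For $R,\gamma>0$ there is $c=c(R,\gamma,d)>0$ with the following property. Let $t\ge0$ and $0<\sigma\le1$, and suppose that $F(\cdot,t)\ge m>0$ on a set $E\subset\ball_R$. Then the set
\[
\{\xi:\ \1_E*\1_E(\xi)\ge2\gamma,\ F(\xi,t+\sigma)<c\sigma m^2\}
\]
has measure at most $\gamma$.
\end{lem}

\begin{proof}
Let $\xi=\eta+\theta\ne0$, $a\cdot\eta=0$ and $b\cdot\theta=0$. Then
\[
\eta\cdot\pi_\xi a=-\frac{(\xi\cdot a)(\eta\cdot\xi)}{|\xi|^2},\qquad\eta\cdot\pi_\xi b=-\theta\cdot\pi_\xi b=\frac{(\xi\cdot b)(\theta\cdot\xi)}{|\xi|^2},
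\]
and therefore
\[
\eta\cdot(a\odot_\xi b)=-\frac{i\,(|\theta|^2-|\eta|^2)}{2|\xi|^3}(\xi\cdot a)(\xi\cdot b).
\]
Use this to bound $|a\odot_\xi b|$ from below in \eqref{cond}, keeping only $t<s<t+\sigma$. By independence and the monotonicity of $S$, for $0<|\xi|<2R$,
\begin{equation}\label{lower}
F(\xi,t+\sigma)\ge c_R\,\sigma\int_{E\cap(\xi-E)}\big||\xi-\eta|^2-|\eta|^2\big|\,S(\eta,t;\xi)\,S(\xi-\eta,t;\xi)\,d\eta .
\end{equation}

Next we show that $S(\eta,t;\cdot)$ is rarely small. Let $\eta\in E$ and $\kappa>0$. Some coordinate vector $e_j$ satisfies $S(\eta,t;e_j)\ge m/d$. If $S(\eta,t;\cdot)<\kappa m$ at both $\xi$ and $\xi+se_j$, the triangle inequality gives $|s|<2d\kappa$. By Fubini's theorem,
\begin{equation}\label{anticonc}
\big|\{\xi\in\ball_{2R}:\ S(\eta,t;\xi)<\kappa m\}\big|\le C_R\,\kappa .
\end{equation}

Call a pair $(\xi,\eta)$ with $\eta,\xi-\eta\in E$ \emph{bad} if
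\[
S(\eta,t;\xi)<\kappa m,\quad\text{or}\quad S(\xi-\eta,t;\xi)<\kappa m,\quad\text{or}\quad\big||\xi-\eta|^2-|\eta|^2\big|<\kappa .
\]
The first two conditions define sets of measure at most $C_R|\ball_R|\kappa$, by \eqref{anticonc} and the substitution $\eta\mapsto\xi-\eta$. The measure of the subset of $\ball_{2R}\times\ball_R$ defined by the third tends to zero with $\kappa$. So we can choose $\kappa=\kappa(R,\gamma,d)$ such that the bad pairs have measure at most $\gamma^2$. For all $\xi$ outside a set of measure at most $\gamma$, the corresponding bad $\eta$ then have measure at most $\gamma$. If in addition $\1_E*\1_E(\xi)\ge2\gamma$, then \eqref{lower} gives $F(\xi,t+\sigma)\ge c_R\gamma\kappa^3\sigma m^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonint}]
By monotonicity, it suffices to treat $t=t_1\le1$.

\emph{Step 1: spreading.} Let $\Omega_t$ denote either the family of sets $\{F(\cdot,t)>0\}$ or the family $\{F(\cdot,t)=\infty\}$. In both cases, for $0<\sigma\le1$ and up to a null set,
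\begin{equation}\label{spread}
\Omega_{t+\sigma}\supset\{\1_{\Omega_t}*\1_{\Omega_t}>0\}.
\end{equation}
In the first case, apply Lemma~\ref{squaring} to $E=\{F(\cdot,t)\ge m\}\cap\ball_R$, and let $\gamma\to0$, then $m\to0$ and $R\to\infty$. In the second, apply it to $E=\Omega_t\cap\ball_R$, and let $m\to\infty$, then $\gamma\to0$ and $R\to\infty$.

Suppose that $\Omega_t$ contains a symmetric set of positive measure. Then \eqref{spread} shows that $\Omega_{t+\sigma}$ contains almost all of a ball about the origin. Each further application of \eqref{spread} doubles the radius, and takes as little time as we wish. Hence $\Omega_{t'}$ has full measure for every $t'>t$.

\emph{Step 2: squaring.} Take $R=1$ and $\gamma=\frac14|\ball_{1/2}|$. Say that $F$ has \emph{level} $m$ at time $t$ if $E=\{F(\cdot,t)\ge m\}\cap\ball_1$ satisfies $|\ball_1\setminus E|\le\gamma$. For $\xi\in\ball_1$, the set $\ball_1\cap(\xi-\ball_1)$ contains $\xi/2+\ball_{1/2}$, so in this situation $\1_E*\1_E(\xi)\ge4\gamma-2\gamma$. By Lemma~\ref{squaring}, level $m$ at time $t$ implies level $c\sigma m^2$ at time $t+\sigma$.

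For the datum $v_0$, we have $F(\cdot,0)=|v_0|$, so $F(\cdot,t_1/4)>0$ a.e.\ by Step~1. Hence $F$ has some level $m_*>0$ at time $t_1/4$. Replacing $v_0$ by $av_0$, with $a\ge1$, multiplies $\Z$ by $a^N$, where $N\ge1$ is the number of leaves of $\T_t$. From now on $F$ refers to $av_0$. It has level $m_0=am_*$ at time $t_1/4$.

Use the successive time steps $\sigma_n=2^{-n-2}t_1$, $n\ge0$, whose sum is $t_1/2$. The levels satisfy $m_{n+1}=c\sigma_nm_n^2$, so $y_n=c\sigma_{n+1}m_n$ satisfies $y_{n+1}=y_n^2$. If $a$ is so large that $y_0>1$, then $m_n\to\infty$. By monotonicity, $F$ has level $m_n/e$ at time $3t_1/4$ for every $n$. So $F(\cdot,3t_1/4)=\infty$ on $\ball_1$ outside a set of measure at most $\gamma<\frac12|\ball_1|$, and hence on a symmetric set of positive measure. By Step~1, $F(\cdot,t_1)=\infty$ a.e.
\end{proof}

\begin{cor}\label{cor:example}
Let $d\ge3$ and $t_1>0$. There are real divergence-free Schwartz data $u_0$, of arbitrarily small $L^d$ norm, for which $T^*=\infty$ and, for some set $D$ of full measure,
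\begin{enumerate}[\rm(i)]
\item $v_{\delta,0}\to v$ and $v^{(n)}\to v$ on $D\times(0,\infty)$;
\item $\E_\xi|\Z(\xi,t)|=\infty$ on $D\times[t_1,\infty)$.
\end{enumerate}
\end{cor}

\begin{proof}
Take a nonzero real $\varphi\in C_c^\infty(0,\infty)$ and put
\[
v_0(\xi)=ia\,e^{is\xi_1^3}\varphi(|\xi|)\,(-\xi_2,\xi_1,0,\dots,0).
\]
Then $u_0=\F^{-1}v_0$ is real, divergence-free and Schwartz, and $v_0$ satisfies (M) by Lemma~\ref{herz}. Since $\Z$ is multilinear in the values of $v_0$ at the leaves, $|\Z|$ does not depend on $s$. By Theorem~\ref{thm:nonint}, we can fix $a$ so that (ii) holds for all $s$. The norm $\|u_0\|_2$ does not depend on $s$ either, while $\|u_0\|_\infty\le Cs^{-1/3}$ by van der Corput's lemma in the variable $\xi_1$. Hence $\|u_0\|_d\to0$ as $s\to\infty$. Since $L^d$ embeds in $BMO^{-1}$ \cite{KT}, Theorems~\ref{thm:picard}(b) and~\ref{main}(b) give $T^*=\infty$ and (i) for large $s$.
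\end{proof}

For these data, no argument based on the integrability of the solution process reaches time $t_1$, whatever the kernel $h$ or the functional setting. Thinning does not help, because it leaves $\E_\xi|\Z|$ unchanged \cite[Thm.~2.4(c)]{DPT}. The principal value represents the solution for all time.

\section*{Appendix}

The following lemma was used in Theorems~\ref{main}(c) and~\ref{thm:picard}. Its proof splits the datum into a small part and a part of finite energy, in the spirit of Calder\'on \cite{Cal}. Fix an integer $k>d/2$ and write $\|f\|_{p,k}=\|(1+|\xi|)^kf\|_p$, so that $\|f*g\|_{p,k}\le\|f\|_{1,k}\|g\|_{p,k}$.

\begin{lemA}
Let $\omega\ge0$ satisfy $\|\omega\|_{1,k}<\infty$, and let $A,L>0$. There is a constant $C=C(\omega,A,L,d,k)$ with the following property. Let $\delta\ge0$ and $t_0<T\le t_0+L$. Suppose that the functions $f_n:\R^d\times[t_0,T]\to\C^d$ satisfy, for every $n$ and $t$,
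\[
f_0=0,\qquad|f_{n+1}|\le\omega+|B^\delta_{t_0}(f_n,f_n)|\ \text{ for a.e.\ }\xi,\qquad\|\F^{-1}f_n(t)\|_\infty\le A .
\]
Then $\|f_n(t)\|_1\le C$ for all $n$ and $t$.
\end{lemA}

\begin{proof}
Write $\omega=\omega'+\omega''$, where $\omega'=\omega\1_{\{|\xi|\le N,\ \omega\le N\}}$. Then $\|\omega'\|_{2,k}<\infty$. Choose $N$ so large that $\gamma=\|\omega''\|_{1,k}$ satisfies $2\gamma\le1$ and $8\sqrt L\,\gamma\le1$. Let $\psi$ be the minimal solution of $\psi=\omega''+Q_{t_0}(\psi,\psi)$. Estimate \eqref{L1} also holds for the norm $\|\cdot\|_{1,k}$, and $\gamma+2\sqrt L(2\gamma)^2\le2\gamma$. Iteration therefore gives $\|\psi(t)\|_{1,k}\le2\gamma\le1$ on $[t_0,T]$.

Decompose $f_n=a_n+b_n$ pointwise, with $|a_n|\le\psi$ and $|b_n|=(|f_n|-\psi)_+$. Expand $B^\delta_{t_0}(f_n,f_n)$ and use $\omega''+|B^\delta_{t_0}(a_n,a_n)|\le\psi$. This yields
\[
|b_{n+1}|\le\omega'+2Q_{t_0}(\psi,|b_n|)+|B^\delta_{t_0}(b_n,b_n)| .
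\]
The function $y_n=\F^{-1}b_n$ satisfies $\|y_n(t)\|_\infty\le A+1$, and
\[
|B^\delta_{t_0}(b_n,b_n)(\xi,t)|\le\int_{t_0}^t(t-s)^{-1/2}|\F(y_n\otimes y_n)(\xi,s)|\,ds .
\]
We now use the product estimate $\|y\otimes y\|_{H^k}\le C\|y\|_\infty\|y\|_{H^k}$ \cite[Lemma~3.4]{MB}. It shows that $\beta_n(t)=\|b_n(t)\|_{2,k}$ satisfies
\[
\beta_{n+1}(t)\le\|\omega'\|_{2,k}+C_1(1+A)\int_{t_0}^t(t-s)^{-1/2}\beta_n(s)\,ds,\qquad\beta_0=0,
\]
with $C_1=C_1(d,k)$. Choose $\mu$ with $C_1(1+A)\sqrt{\pi/\mu}\le\frac12$. By induction, $\beta_n(t)\le2\|\omega'\|_{2,k}\,e^{\mu(t-t_0)}$. Since $k>d/2$, the Cauchy--Schwarz inequality gives $\|f_n(t)\|_1\le1+C\beta_n(t)$, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} H.~Bessaih, M.~J.~Garrido-Atienza and B.~Schmalfuss, \emph{On 3D Navier--Stokes equations: regularization and uniqueness by delays}, arXiv:1707.03156.

\bibitem{B+} R.~Bhattacharya, L.~Chen, S.~Dobson, R.~Guenther, C.~Orum, M.~Ossiander, E.~Thomann and E.~Waymire, \emph{Majorizing kernels and stochastic cascades with applications to incompressible Navier--Stokes equations}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{355} (2003), 5003--5040.

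\bibitem{BRT} D.~Bl\"omker, M.~Romito and R.~Tribe, \emph{A probabilistic representation for the solutions to some non-linear PDEs using pruned branching trees}, Ann.\ Inst.\ H.~Poincar\'e Probab.\ Statist.\ \textbf{43} (2007), 175--192.

\bibitem{CKN} L.~Caffarelli, R.~Kohn and L.~Nirenberg, \emph{Partial regularity of suitable weak solutions of the Navier--Stokes equations}, Comm.\ Pure Appl.\ Math.\ \textbf{35} (1982), 771--831.

\bibitem{Cal} C.~P.~Calder\'on, \emph{Existence of weak solutions for the Navier--Stokes equations with initial data in $L^p$}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{318} (1990), 179--200.

\bibitem{DPT} R.~Dascaliuc, T.~N.~Pham and E.~Thomann, \emph{On Le Jan--Sznitman's stochastic approach to the Navier--Stokes equations}, arXiv:1910.05500.

\bibitem{DPTW2} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, \emph{Doubly stochastic Yule cascades (Part II): The explosion problem in the non-reversible case}, arXiv:2107.13182.

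\bibitem{DPTW} R.~Dascaliuc, T.~N.~Pham, E.~Thomann and E.~C.~Waymire, \emph{Navier--Stokes equations with fractional dissipation and associated doubly stochastic Yule cascades}, arXiv:2509.10806.

\bibitem{HQSZ} T.~Y.~Hou, X.~Qin, P.~Song and W.~Zhang, \emph{A viscous cascade construction of nonunique Leray--Hopf solutions to the unforced 3D Navier--Stokes equations}, arXiv:2611.06117.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv.\ Math.\ \textbf{157} (2001), 22--35.

\bibitem{LJS} Y.~Le Jan and A.-S.~Sznitman, \emph{Stochastic cascades and 3-dimensional Navier--Stokes equations}, Probab.\ Theory Related Fields \textbf{109} (1997), 343--366.

\bibitem{LR16} P.~G.~Lemari\'e-Rieusset, \emph{The Navier--Stokes Problem in the 21st Century}, CRC Press, 2016.

\bibitem{LR19} P.~G.~Lemari\'e-Rieusset, \emph{Real variable methods in harmonic analysis and Navier--Stokes equations}, arXiv:1907.03603.

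\bibitem{Leray} J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math.\ \textbf{63} (1934), 193--248.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, 2002.

\bibitem{MS} S.~Montgomery-Smith, \emph{Finite time blow up for a Navier--Stokes like equation}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{129} (2001), 3025--3029.

\bibitem{Mor} F.~Morandin, \emph{A resummed branching process representation for a class of nonlinear ODEs}, Electron.\ Comm.\ Probab.\ \textbf{10} (2005), 1--6.

\bibitem{Simon} J.~Simon, \emph{Compact sets in the space $L^p(0,T;B)$}, Ann.\ Mat.\ Pura Appl.\ \textbf{146} (1987), 65--96.

\bibitem{Ton} L.~Tonelli, \emph{Sulle equazioni funzionali del tipo di Volterra}, Bull.\ Calcutta Math.\ Soc.\ \textbf{20} (1928), 31--48.

\end{thebibliography}
\end{document}
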